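\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sht}{ht}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quasi-$F$-splitting of lifts of RDP del Pezzo surfaces]{Quasi-$F$-splitting of lifts of RDP del Pezzo surfaces via Serre's differential}
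\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Onuki, Takamatsu and Yoshikawa that all lifts over $W(k)$ of del Pezzo surfaces with rational double points (RDP) are quasi-$F$-split. It does not use log liftability, the classification by Dynkin type, or the Fedder-type criterion. It also shows that the quasi-$F$-splitting height is at most five.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-$F$-splitting is a weakening of Frobenius splitting, defined by Yobuko \cite{Yob19} using Witt vectors. It was carried over to rings of mixed characteristic in \cite{Yos25} and to schemes in \cite{OTY25}. An RDP del Pezzo surface in small characteristic need not be quasi-$F$-split, but the main theorem of \cite{OTY25} says that its lifts always are. That theorem is applied in \cite{OTY25} to weak del Pezzo surfaces and Kodaira-type vanishing, and in \cite{Onu26} to global $+$-regularity. For the related property of lim-perfectoid splitting, see \cite{IWY26}.

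In this paper, we give a direct proof of the theorem, with a bound on the height.

\begin{theoremA}[Theorem~\ref{thm:main}, cf.~{\cite[Theorem~B]{OTY25}}]\label{intro:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a flat projective $W(k)$-scheme whose closed fiber $\ol X$ is an RDP del Pezzo surface. Then $X$ is quasi-$F$-split. Its height is at most $2$ if $p\geq5$, at most $3$ if $p=3$, and at most $5$ if $p=2$.
\end{theoremA}

If $|-K_{\ol X}|$ has a smooth member, the theorem follows from the fact that the formal group of an elliptic curve has height at most two. Otherwise $p\leq3$, and $\ol X$ is a purely inseparable cover $t^p=g(x,y,z)$ of a weighted projective plane. The new observation is that, for any lift of such a cover, the Teichm\"uller element $[t^p]$ is congruent modulo $p$ to an explicit Witt vector over $W(k)[x,y,z]$. Differentiating this Witt vector gives a test for quasi-$F$-splitting (Theorem~\ref{thm:criterion}). For example, if $p=2$, then every lift can be written as $t^2=g$, and it is quasi-$F$-split as soon as
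\[
g^{q-1}\,\partial g\notin(2,x^{2q},y^{2q},z^{2q})
\]
for some power $q$ of $2$ and some partial derivative $\partial$. Finally, we show that the normality of $\ol X$ forces the test to succeed.

\begin{remark}
The relation to earlier work is as follows.
\begin{enumerate}
\item The proof in \cite{OTY25} relies on the quasi-$F$-splitting of log liftable del Pezzo surfaces \cite[Theorem~6.3]{KTT}, on the determination of the four Dynkin types that are not log liftable \cite{KN22}, and on their equations \cite{KN23}. For each type, the Fedder-type criterion of \cite{Yos25} is then applied to a lift $f+pG$ with indeterminate $G$; this involves coefficients of polynomials as large as $f\Delta_1(f+pG)^7$. None of these steps is needed here. Beyond textbook material, we quote only the standard description of anticanonical rings (Theorem~\ref{thm:standard}) and the structure of $H^1(C,W\cO_C)$ for an elliptic curve $C$.
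\item Elliptic anticanonical curves were used for smooth del Pezzo surfaces in \cite{KTY25}, and Proposition~\ref{prop:elliptic} is a simple instance of inversion of adjunction (cf.~\cite{KTT}). Surfaces with no smooth anticanonical curve are classified in \cite{KN22}. We need only the rough shape of their equations, which we derive directly. The use of duality and the lifting of the anticanonical ring follow \cite{OTY25}. The differential on Witt vectors goes back to Serre \cite{Ser58} and is a familiar tool for quasi-$F$-splitting in characteristic $p$ \cite{Yob19,KTT}. Lemma~\ref{lem:smith} is an effective variant of Smith's degree bound for tight closure \cite{Smi97}.
\item The bound for $p=3$ is attained \cite[Proposition~4.8]{OTY25}. We do not claim that the bound for $p=2$ is optimal: for the three exceptional types in that characteristic, the computations of \cite{OTY25} give height at most $4$.
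\end{enumerate}
\end{remark}

\section{Preliminaries}

This section contains two lemmas on Witt vectors and the facts on del Pezzo surfaces that we use. We fix an algebraically closed field $k$ of characteristic $p>0$. A bar denotes reduction modulo $p$, and a \emph{form} is a weighted homogeneous polynomial.

\subsection{Witt vectors modulo \texorpdfstring{$p$}{p}}
We refer to \cite[Chapitre~0, \S1]{Ill79} for Witt vectors. For a ring $B$, put
\[
Q_{B,n}:=W_n(B)/pW_n(B).
\]
The ring homomorphism $F\colon W_{n+1}(B)\to W_n(B)$ satisfies $F[b]=[b^p]$ and $FV=p$. Hence it induces a ring homomorphism
\[
\Phi\colon\ol B\to Q_{B,n},\qquad \ol b\mapsto[b^p],
\]
through which we view $Q_{B,n}$ as a $\ol B$-module. This module commutes with localization, because $W_n(B[1/b])=W_n(B)[1/[b]]$.

If $B$ is $p$-torsion free, then $0\to W_{n-1}(B)\xrightarrow{V}W_n(B)\to B\to0$ stays exact modulo $p$. Since $[b^p]V\alpha=V([b^{p^2}]\alpha)$, we get an exact sequence of $\ol B$-modules
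\begin{equation}\label{eq:filtration}
0\to F_*Q_{B,n-1}\to Q_{B,n}\to F_*\ol B\to0.
\end{equation}

\begin{lemma}\label{lem:split}
Let $B$ be a $p$-torsion free ring and $B'=B[t]/(f)$, where $f$ is monic of positive degree. Then $Q_{B,n}\to Q_{B',n}$ is injective. If $\ol B$ is a polynomial ring over $k$, this map has a $\ol B$-linear retraction.
\end{lemma}

\begin{proof}
Compare \eqref{eq:filtration} for $B$ and $B'$. By the snake lemma and induction on $n$, the map is injective and its cokernel is an iterated extension of the modules $F^i_*(\ol{B'}/\ol B)$ for $1\leq i\leq n$. These are free if $\ol B$ is a polynomial ring over $k$.
\end{proof}

\begin{lemma}[cf.~\cite{Ser58}]\label{lem:serre}
Let $\partial$ be a derivation of a $p$-torsion free ring $B$, and put $q=p^{n-1}$. For $\alpha=(\alpha_0,\dots,\alpha_{n-1})\in W_n(B)$, let $\varphi(\alpha)=\sum_ip^i\alpha_i^{q/p^i}$ be its last ghost component. Then
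\[
s_\partial(\alpha):=q^{-1}\partial\varphi(\alpha)\bmod p
\]
defines a $\ol B$-linear map $s_\partial\colon Q_{B,n}\to F^n_*\ol B$, and
\begin{equation}\label{eq:leibniz}
s_\partial(\alpha\beta)=\alpha_0^q\,s_\partial(\beta)+\beta_0^q\,s_\partial(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
The element $\partial\varphi(\alpha)=q\sum_i\alpha_i^{q/p^i-1}\partial\alpha_i$ is divisible by $q$. Since $\varphi$ is a ring homomorphism and $\varphi(\alpha)\equiv\alpha_0^q\pmod p$, the map $s_\partial$ is additive and satisfies \eqref{eq:leibniz}. In particular, it kills $pW_n(B)$. Finally $s_\partial([b^p])=0$, so $s_\partial([b^p]\alpha)=b^{p^n}s_\partial(\alpha)$.
\end{proof}

\subsection{Anticanonical rings}
An \emph{RDP del Pezzo surface} is a normal projective surface over $k$ with ample anticanonical divisor whose singularities, if any, are rational double points.

\begin{theorem}[{\cite[Propositions~2.10 and~2.14, Theorem~2.15]{BT22}, cf.~\cite[III.3.5]{Kol96}}]\label{thm:standard}
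Let $S$ be an RDP del Pezzo surface. Then $H^i(S,\omega_S^{-m})=0$ for $i>0$ and $m\geq0$, and the following hold.
\begin{enumerate}
\item If $K_S^2\geq3$, then $-K_S$ is very ample.
\item If $K_S^2=2$, then $\bigoplus_{m\geq0}H^0(S,\omega_S^{-m})$ has generators $x,y,z,t$ of degrees $1,1,1,2$ and one relation $t^2+a_2t+a_4=0$, where $a_i\in k[x,y,z]$ is a form of degree $i$.
\item If $K_S^2=1$, then this ring has generators $x,y,u,v$ of degrees $1,1,2,3$ and one relation
\[
v^2+a_1uv+a_3v=u^3+a_2u^2+a_4u+a_6,
\]
where $a_i\in k[x,y]$ is a form of degree $i$.
\end{enumerate}
\end{theorem}

The monomials $t^2$, $v^2$ and $u^3$ occur in these relations because $|-mK_S|$ is base point free when $mK_S^2\geq2$ \cite[Proposition~2.14]{BT22}.

\begin{notation}\label{nota}
From now on, $X$ is a flat projective $W(k)$-scheme whose closed fiber $\ol X$ is an RDP del Pezzo surface, and $\omega:=\omega_{\ol X}$. The sheaf $\omega_{X/W(k)}$ is invertible and anti-ample, since this holds on the closed fiber. Thus $X=\Proj R$ for
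\[
R:=\bigoplus_{m\geq0}H^0(X,\omega_{X/W(k)}^{-m}).
\]
The ring $R$ is $p$-torsion free. By the vanishing in Theorem~\ref{thm:standard} and base change, $\ol R$ is the anticanonical ring of $\ol X$. In particular, $\ol R$ is a normal domain.
\end{notation}

\section{Criteria for quasi-\texorpdfstring{$F$}{F}-splitting}

In this section, we prove two sufficient conditions for $X$ to be quasi-$F$-split. Both rest on Serre duality.

\subsection{Definition and duality}
The modules $Q_{B,n}$, for affine open subsets $\Spec B\subset X$, glue to an $\cO_{\ol X}$-module $Q_{X,n}=W_n\cO_X/p$. It is coherent by \eqref{eq:filtration}.

\begin{definition}[{\cite[Definition~3.4]{OTY25}}]
The scheme $X$ is \emph{$n$-quasi-$F$-split} if $\Phi\colon\cO_{\ol X}\to Q_{X,n}$ has an $\cO_{\ol X}$-linear retraction. It is \emph{quasi-$F$-split} if this holds for some $n$, and the least such $n$ is its \emph{height} $\sht(X)$.
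\end{definition}

In \cite{OTY25}, the sheaf $Q_{X,n}$ is introduced as the pushout of $F\colon W_{n+1}\cO_X\to W_n\cO_X$ along $W_{n+1}\cO_X\to\cO_X$. This is the same sheaf, as $FV=p$.

\begin{lemma}\label{lem:duality}
If the map $H^2(\ol X,\omega)\to H^2(\ol X,Q_{X,n}\otimes\omega)$ induced by $\Phi$ is nonzero, then $X$ is $n$-quasi-$F$-split.
\end{lemma}

\begin{proof}
Its Serre dual is the map $\Hom(Q_{X,n},\cO_{\ol X})\to\Hom(\cO_{\ol X},\cO_{\ol X})=k$ given by composition with $\Phi$. If this is nonzero, its image contains the identity.
\end{proof}

\subsection{Smooth anticanonical curves}
The first criterion depends only on the closed fiber.

\begin{proposition}\label{prop:elliptic}
If $|-K_{\ol X}|$ has a smooth member $C$, then $\sht(X)\leq2$.
\end{proposition}

\begin{proof}
The ample divisor $C$ is connected, and it has genus one by adjunction. Let $I\simeq\omega$ be its ideal sheaf and put $W_nI:=\Ker(W_n\cO_{\ol X}\to W_n\cO_C)$. The sheaf $\cO_{\ol X}$ has no higher cohomology, so neither does $W_n\cO_{\ol X}$. We obtain isomorphisms
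\begin{equation}\label{eq:connecting}
H^1(C,W_n\cO_C)\simeq H^2(\ol X,W_nI)
\end{equation}
compatible with $F$. The map $F\colon W_3I\to W_2I$ induces
\[
\psi\colon I\to W_2I/pW_2I,\qquad e\mapsto[e^p].
\]
The target is a $Q_{X,2}$-module and $\psi$ is $\cO_{\ol X}$-linear, so $\psi$ factors through $I\to Q_{X,2}\otimes I$. By Lemma~\ref{lem:duality}, it is enough to show that $H^2(\psi)\neq0$.

Recall that $M:=H^1(C,W\cO_C)$ is the Cartier module of the formal Picard group of $C$ \cite[II.4]{AM77}, which has height one or two. Thus $M$ is a free $W(k)$-module of rank at most two on which $V$ is topologically nilpotent, and $M/V^nM=H^1(C,W_n\cO_C)$. In particular, $V^2M\subset pM$.

Suppose that $H^2(\psi)=0$. Since $H^2$ is right exact on $\ol X$, we have $FH^2(W_3I)\subset pH^2(W_2I)$. By \eqref{eq:connecting}, this gives $FM\subset pM+V^2M=pM$. Applying $V$ and dividing by $p$, we get $M=VM$. This contradicts $H^1(C,\cO_C)\neq0$.
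\end{proof}

\subsection{Lifts of purely inseparable covers}
The second criterion makes use of the lift.

\begin{theorem}\label{thm:criterion}
Suppose that $R=A[t]/(f)$, where $A=W(k)[x,y,z]$, the variables are homogeneous of positive degree, and $\deg t^{p-1}=\deg(xyz)-1$. Let $\partial\in\{\partial_x,\partial_y,\partial_z\}$ and $q=p^{n-1}$, and write $\m^{[r]}=(x^r,y^r,z^r)\subset\ol A$. Then $X$ is $n$-quasi-$F$-split in each of the following cases, where $a,g\in A$ and the last condition is read in $\ol A$.
\begin{enumerate}
\item $p=2$, $f=t^2-g$, and $g^{q-1}\partial g\notin\m^{[2q]}$.
\item $p=3$, $f=t^3-3at-g$, and $g^q(g^2-a^3)^{(q-1)/2}\partial g\notin\m^{[3q]}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first find $\gamma\in W_n(A)$ with $\gamma_0=g$ whose image in $Q_{R,n}$ is $\Phi(t)$, and such that
\begin{equation}\label{eq:gamma}
s_\partial(\gamma)=
\begin{cases}
g^{q-1}\partial g&\text{if }p=2,\\
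(g^2-a^3)^{(q-1)/2}\partial g&\text{if }p=3.
\end{cases}
\end{equation}
For $p=2$, take $\gamma=[g]$.

For $p=3$, we use Cardano's substitution. In $R':=R[\xi]/(\xi^2-t\xi+a)$, put $\zeta=t-\xi$. Then $\xi\zeta=a$ and $\xi^3+\zeta^3=t^3-3at=g$. Since $\Phi$ is additive,
\[
\Phi(t)=[\xi^3]+[\zeta^3]\quad\text{in }Q_{R',n}.
\]
For indeterminates $T,U$, the components of the Witt vector $[T]+[U]$ are symmetric, so they lie in $\Z[\sigma,\tau]$, where $\sigma=T+U$ and $\tau=TU$. Define $\gamma$ by substituting $\sigma=g$ and $\tau=a^3$. Then $\gamma=\Phi(t)$ in $Q_{R',n}$, hence in $Q_{R,n}$ by Lemma~\ref{lem:split}. The last ghost component of $[T]+[U]$ is $T^q+U^q$, and
\[
q^{-1}d(T^q+U^q)=\frac{T^q-U^q}{T-U}\,d\sigma-\frac{T^{q-1}-U^{q-1}}{T-U}\,d\tau.
\]
Both coefficients lie in $\Z[\sigma,\tau]$. Modulo $3$, the first is $(T-U)^{q-1}=(\sigma^2-\tau)^{(q-1)/2}$, and $\partial(a^3)=0$. This proves \eqref{eq:gamma}.

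Now let $\rho\colon Q_{R,n}\to Q_{A,n}$ be a retraction as in Lemma~\ref{lem:split}. By \eqref{eq:leibniz}, the $\ol A$-linear map $s_\partial\rho\colon Q_{R,n}\to F^n_*\ol A$ sends $\Phi(t^{p-1})$ to
\[
G:=s_\partial(\gamma^{p-1})=(p-1)g^{(p-2)q}s_\partial(\gamma).
\]
By \eqref{eq:gamma} and the hypothesis, $G\notin\m^{[pq]}$.

The open sets $D_+(x),D_+(y),D_+(z)$ cover $X$. The fraction $t^{p-1}/(xyz)$ has degree $-1$, so it defines a \v Cech class $\eta\in H^2(\ol X,\omega)$. If $e$ is a product of some of $x,y,z$, we have a natural map
\[
\Gamma(D_+(e),Q_{X,n}\otimes\omega)=Q_{(R_e)_0,n}\otimes(\ol R_e)_{-1}\to(Q_{R,n})_e,\qquad\alpha\otimes r\mapsto\alpha\Phi(r).
\]
These form a map of \v Cech complexes. With $\m=(x,y,z)$, we obtain
\[
H^2(\ol X,\omega)\to H^2(\ol X,Q_{X,n}\otimes\omega)\to H^3_\m(Q_{R,n})\xrightarrow{s_\partial\rho}F^n_*H^3_\m(\ol A).
\]
The composite sends $\eta$ to the class of $G/(xyz)^{pq}$, which is nonzero because $G\notin\m^{[pq]}$. Hence Lemma~\ref{lem:duality} applies.
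\end{proof}

\begin{example}
Let $p=2$ and $f=t^2+xyz(x+y+z)$, so that $\ol X$ has type $7A_1$. Then $g\,\partial_xg$ contains the monomial $x^2y^3z^2\notin\m^{[4]}$. Thus $\sht(X)\leq2$, in agreement with \cite[Proposition~4.5]{OTY25}.
\end{example}

\begin{remark}
The argument does not apply to $\ol X$ itself, because Lemma~\ref{lem:split} fails in characteristic $p$. Indeed, $V[\ol g]$ is nonzero in $W_2(\ol A)/p$, but it equals $p[t]$ in $W_2(\ol R)$.
\end{remark}

\section{RDP del Pezzo surfaces}

We now show that one of the two criteria always applies. We first find the equation of $X$ when there is no smooth anticanonical curve.

\begin{proposition}\label{prop:equations}
Suppose that $|-K_{\ol X}|$ has no smooth member. Then $R=W(k)[x,y,z,t]/(f)$ as in one of the following rows, where $a,g\in W(k)[x,y,z]$ and $b\in k[x,y]$ are forms.
\[
\begin{array}{ccccl}
&p&\deg(x,y,z,t)&f&\\ \hline
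\mathrm{(I)}&2&(1,1,1,2)&t^2-g&z^4\text{ occurs in }\ol g\\
\mathrm{(II)}&2&(1,1,2,3)&t^2-g&z^3\text{ occurs in }\ol g\\
\mathrm{(III)}&3&(1,1,3,2)&t^3-3at-g&\ol g=z^2+b
\end{array}
\]
In each case, the three partial derivatives of $\ol g$ have no common irreducible factor.
\end{proposition}

\begin{proof}
We begin with $\ol R$, using Theorem~\ref{thm:standard}. Since $\ol X$ has finitely many singular points, Bertini's theorem shows that $K_{\ol X}^2\leq2$.

Let $K_{\ol X}^2=2$, and consider the double cover $\pi=(x:y:z)\colon\ol X\to\PP^2$. Locally $\pi$ is the restriction of a projection $\mathbb A^3\to\mathbb A^2$, so $d\pi\neq0$ at every smooth point $P$ of $\ol X$. Hence at most one line has preimage singular at $P$, and no line does if $\pi$ is \'etale at $P$. If $2t+a_2\neq0$, then $\pi$ is \'etale outside a curve, so these lines form a family of dimension at most one. A general line also avoids the images of the singular points, and its preimage is then a smooth member of $|-K_{\ol X}|$. Therefore $p=2$ and $a_2=0$.

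Let $K_{\ol X}^2=1$. Setting $y=1$ gives an affine Weierstrass curve $E$ over $k(x)$. It is regular because $\ol X$ is normal. It is not smooth, since otherwise its discriminant would be nonzero and a general member $\{x=\lambda y\}$ of $|-K_{\ol X}|$ would be smooth.
\begin{itemize}
\item If $p=2$, a non-smooth point of $E$ satisfies $a_1u=a_3$ and $a_1v=u^2+a_4$. It is not $k(x)$-rational, as regular rational points are smooth. Hence $a_1=0$, and then $a_3=0$. We put $(z,t)=(u,v)$.
\item If $p\neq2$, we complete the square so that $a_1=a_3=0$. The cubic in $u$ is squarefree over $k(x)$ since $E$ is regular, and inseparable since $E$ is not smooth. Hence $p=3$ and $a_2=a_4=0$. We put $(z,t)=(v,u)$.
\end{itemize}
In all cases $\ol R=k[x,y,z,t]/(t^p-g_0)$ with $g_0\in k[x,y,z]$ and degrees as in the table.

Lift the four generators to $R$. As $R$ is $p$-torsion free, Nakayama's lemma in each degree gives $R=W(k)[x,y,z,t]/(f)$ for a form $f$ lifting $t^p-g_0$. We may take $f$ monic of degree $p$ in $t$. The coefficients of $t,\dots,t^{p-1}$ are divisible by $p$. Write $pe$ for that of $t^{p-1}$. Substituting $t-e$ for $t$ puts $f$ in the stated shape, with $\ol g=g_0+\ol e^{\,p}$. In (II), the square $\ol e^{\,2}$ does not involve the monomial $z^3$. In (III), we have $\ol e\in k[x,y]$ because $\deg e=2$. In (I), we have $\ol g\neq0$ because $\ol R$ is reduced, so $z^4$ occurs after a linear change of $x,y,z$.

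Finally, the singular locus of $\Spec\ol R$ is the preimage of the common zero locus of the partial derivatives of $\ol g$. It has codimension at least two because $\ol R$ is normal.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:main}]\label{thm:main}
Let $X$ be as in Notation~\ref{nota}. Then $X$ is quasi-$F$-split, with $\sht(X)\leq2$ for $p\geq5$, $\sht(X)\leq3$ for $p=3$, and $\sht(X)\leq5$ for $p=2$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:elliptic}, we may assume that $R$ is as in Proposition~\ref{prop:equations}. In each row, $\deg t^{p-1}=\deg(xyz)-1$. In case (III), Theorem~\ref{thm:criterion} applies with $n=3$ by Proposition~\ref{prop:three} below, after lifting a linear change of $x,y$ to $W(k)$. In cases (I) and (II), it applies with $n=5$ by Proposition~\ref{prop:two} below.
\end{proof}

The two remaining propositions concern polynomials over $k$. In the rest of the paper we work in $k[x,y,z]$ and write $g,a$ for $\ol g,\ol a$.

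\subsection{Hypersurfaces in characteristic three}
Here it is enough to exhibit one monomial.

\begin{proposition}\label{prop:three}
In case \textup{(III)}, after a linear change of $x,y$, we have
\[
g^9(g^2-a^3)^4\,\partial_xg\notin\m^{[27]}.
\]
\end{proposition}

\begin{proof}
The sextic $b$ is not a cube, since otherwise $z$ would divide every partial derivative of $g$. So $b$ has a linear factor of multiplicity $i\in\{1,2,4,5\}$, and we take this factor to be $x$.

As $\deg a=4$, the form $a$ is at most linear in $z$. Thus $\delta:=g^2-a^3$ has degree $4$ in $z$, and its coefficient of $z^2$ is $2b$. The coefficient of $z^8$ in $\delta^4=\delta\cdot\delta^3$ is therefore $(2b)^4=b^4$. Since $g^9=z^{18}+b^9$ and $\delta^4$ has degree $16$ in $z$, the coefficient of $z^{26}$ in $g^9\delta^4\partial_xg$ is $b^4\partial_xb$. Its term of lowest order in $x$ is a nonzero multiple of $x^{5i-1}y^{30-5i}$, and both exponents are less than $27$.
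\end{proof}

\subsection{Hypersurfaces in characteristic two}
Here we restrict to the components of the curve $g=0$. Recall that $\deg x=\deg y=1$.

\begin{lemma}[cf.~\cite{Smi97}]\label{lem:smith}
Let $h$ be an irreducible form that is monic of degree $m$ in $z$. Let $c\notin(h)$ be a form of degree $N$, let $u$ be a form of degree $2$, and let $q>Nm$ be a power of $p$. If $cu^q\in(x^{2q},y^{2q},h)$, then $u\in(x^2,y^2,h)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the normalization of $\Proj k[x,y,z]/(h)$, and fix a closed point $P\in\Gamma$. The morphism $(x:y)\colon\Gamma\to\PP^1$ has degree $m$. A form of degree $N$ outside $(h)$ gives a nonzero section of the pullback of $\cO_{\PP^1}(N)$. Its order at $P$ is therefore between $0$ and $Nm<q$.

Suppose that $u\notin(x^2,y^2,h)$. Then $u,x^2,y^2$ are linearly independent on $\Gamma$, and their span has a basis $e_1,e_2,e_3$ with distinct orders at $P$. By hypothesis, $cu^q+c'x^{2q}+c''y^{2q}=0$ on $\Gamma$ for some forms $c',c''$ of degree $N$. Since taking $q$-th powers is additive, this relation can be rewritten as
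\[
c_1e_1^q+c_2e_2^q+c_3e_3^q=0,
\]
where $(c_1,c_2,c_3)$ is obtained from $(c,c',c'')$ by an invertible matrix over $k$. The terms are not all zero on $\Gamma$, and by the first paragraph the nonzero ones have distinct orders at $P$. This is impossible.
\end{proof}

\begin{proposition}\label{prop:two}
In cases \textup{(I)} and \textup{(II)}, we have $g^{15}\partial g\notin\m^{[32]}$ for some $\partial\in\{\partial_x,\partial_y,\partial_z\}$.
\end{proposition}

\begin{proof}
Suppose not. We may scale $g$ and its irreducible factors to be monic in $z$. The partial derivatives of $g$ have no common factor; in particular, $g$ is squarefree. We claim that
\begin{equation}\label{eq:cofactor}
g/h\in\m^{[2]}\quad\text{for every irreducible factor $h$ of $g$.}
\end{equation}

Since $\deg g>\deg(xyz)$, we have $g\equiv uz^2\pmod{(x^2,y^2)}$ for a form $u$, which has degree $2$ in both cases. Choose a partial derivative $c$ of $g$ not divisible by $h$. Modulo $(x^{32},y^{32})$, we have $cg^{15}\equiv ez^{32}$ for some $e$, and so
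\[
cu^{16}z^{32}\equiv cg^{16}\equiv egz^{32}.
\]
Canceling $z^{32}$ gives $cu^{16}\in(x^{32},y^{32},h)$. Lemma~\ref{lem:smith} applies with $q=16$, as $Nm\leq3\cdot4$ in (I) and $Nm\leq5\cdot3$ in (II). Hence, modulo $(x^2,y^2)$, we have $u\equiv hv$ for some $v$, and so $g\equiv hvz^2$. Since $h$ is monic in $z$, we can cancel it, and \eqref{eq:cofactor} follows.

A nonzero form of degree at most $2$ in $\m^{[2]}$ is the square of a form of degree $1$. As $g$ is squarefree, \eqref{eq:cofactor} gives $\deg h\leq\deg g-3<2\deg z$. So every factor $h$ is linear in $z$. Both \eqref{eq:cofactor} and the coprimality of the partial derivatives are preserved by graded changes of coordinates. We may therefore assume that
\[
g=z\prod_i(z+r_i),\qquad 0\neq r_i\in k[x,y].
\]

In (II), there are two quadratic forms $r_i$. By \eqref{eq:cofactor}, $zr_i\in\m^{[2]}$, so each $r_i$ is a square. Then $\partial_xg=\partial_yg=0$, while $\partial_zg$ has degree $4$.

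In (I), there are three linear forms $r_i$. By \eqref{eq:cofactor}, $zr_ir_j\in\m^{[2]}$ for $i\neq j$, so $r_ir_j$ is a square. Thus the $r_i$ are proportional, and we may assume that $g\in k[x,z]$. Then $\partial_yg=0$, and Euler's formula $x\,\partial_xg=z\,\partial_zg$ shows that the cubics $\partial_xg$ and $\partial_zg$ share a quadratic factor.

In both cases the partial derivatives have a common factor, a contradiction.
\end{proof}

\end{document}
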